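# Round, then maximize: a short proof of the Nissim–Smorodinsky–Tennenholtz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nissim, Smorodinsky and Tennenholtz showed that an insensitive objective can be implemented almost optimally, with exact truthfulness and without payments. Their proof and its later expositions use differential privacy and the accuracy theorem for the exponential mechanism. We show that neither is needed. It suffices to round the objective to a randomly shifted grid and maximize it, breaking ties at random. Accuracy is then immediate, and one union bound shows that a lie rarely changes the outcome. The argument works for every population size and gives less than a third of the original error bound. We also give a short direct proof for the original mechanism, with its original parameters, and repair a slip in the original definition of the gap.

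## 1. Setting

We use the model of [1]. There are $n$ agents and a set $S$ of $m$ alternatives. Agent $i$ has a type in a finite set $T_i$ and a set $R_i$ of reactions. Her utility $u_i(t,s,r)\in[0,1]$ depends on the whole type profile $t\in T=\prod_iT_i$, the alternative $s$, and her reaction $r$.

Fix an optimal reaction $r_i(t,s)$ for each $i,t,s$. Reactions are *private* if no agent's set of optimal reactions depends on the others' types. In that case $r_i(t,s)$ is chosen independently of $t_{-i}$.

A *mechanism* receives and publishes reports $b\in T$. It then randomly chooses an alternative, and a nonempty set of permitted reactions for each agent. Each agent takes a best permitted reaction. There are no payments.

Two profiles are *neighbors* if they differ in one coordinate. The objective $F:T\times S\to[0,1]$ is *$d$-sensitive*, where $d>0$:

$$|F(a,s)-F(b,s)|\le d/n\qquad\text{for all neighbors }a,b\text{ and all }s.$$

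Write $F^*(t)=\max_sF(t,s)$. Call a mechanism **truthful with error $\beta$** if:

1. truth-telling is an ex-post Nash equilibrium;
2. truth-telling is strictly dominant when reactions are private;
3. under truthful reports, $\mathbb E\,F(t,s)\ge F^*(t)-\beta$ for every $t$.

In the language of [1], such a mechanism $\beta$-implements $F$ in ex-post Nash equilibrium. With private reactions it also does so in strictly dominant strategies, since a strictly dominant strategy is unique.

**The gap.** An agent who is forced to react as if her type were $b_i$ loses

$$\ell_i(t,b_i,s)=u_i\big(t,s,r_i(t,s)\big)-u_i\big(t,s,r_i((b_i,t_{-i}),s)\big)\ge0 .$$

As in [1], we are given a *separating* set $\tilde S\subseteq S$. This means that for all $i$, $t$ and $b_i\ne t_i$, there is an $s\in\tilde S$ at which $i$'s sets of optimal reactions under $t$ and under $(b_i,t_{-i})$ are disjoint. We are also given a distribution $P$ on $S$ with $\tilde p=\min_{s\in\tilde S}P(s)>0$. Put

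$$\gamma=\min_{i,\,t,\,b_i\ne t_i}\ \max_{s\in\tilde S}\ \ell_i(t,b_i,s)>0,\qquad c=\tilde p\gamma .$$

In [1] this maximum is printed over $S$, but the proof there assumes that a loss of $\gamma$ is reached in $\tilde S$. The two definitions agree when $\tilde S=S$. Section 5 shows that the printed one makes the theorem false in general.

We use only the following immediate consequence of the definitions:

$$\mathbb E_{s\sim P}\,\ell_i(t,b_i,s)\ge c\qquad\text{whenever }b_i\neq t_i. \tag{1}$$

**The lottery.** A *selection rule* $\sigma$ maps reports to a random alternative. For $0<q\le1$, the mechanism $M[\sigma,q]$ has two branches.

- *Free branch*, with probability $1-q$: choose $\sigma(b)$ and permit all reactions.
- *Commitment branch*, with probability $q$: draw $s\sim P$ and force each agent $i$ to play $r_i(b,s)$.

## 2. Known results and what is new

Put

$$L=\ln\frac{cnm}{2d},\qquad \epsilon=\sqrt{\frac{cdL}{n}},\qquad \hat q=\frac{2\epsilon}{c},\qquad \lambda=\frac{n\epsilon}{2d},\qquad A=\frac{8d}{c}.$$

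Let $n_0\ge2$ be the least integer satisfying

$$n_0\ge A\ln\frac{cm}{2d},\qquad n_0\ge\frac{4e^2d}{cm},\qquad \frac{n_0}{\ln n_0}>A. \tag{2}$$

Let $\hat M=M[\hat\sigma,\hat q]$, where $\hat\sigma(b)$ equals $s$ with probability proportional to $e^{\lambda F(b,s)}$. The rule $\hat\sigma$ is the exponential mechanism of McSherry and Talwar [2].

The main theorem of [1] is stated there first as an existence result, and then quantitatively with $\hat M$ as the witness.

> **Theorem (Nissim, Smorodinsky and Tennenholtz [1, Theorem 2]).** For $n>n_0$, the mechanism $\hat M$ is truthful with error $6\sqrt{dL/(cn)}$.

Their proof has five steps:

- (a) The exponential mechanism is differentially private.
- (b) Differential privacy bounds the gain from lying.
- (c) The exponential mechanism is nearly optimal, by a tail bound with a tuned cutoff.
- (d) Commitment penalizes lying.
- (e) The parameters satisfy three side conditions.

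The shortest accounts we know are those of Pai and Roth [3, §3.3] and Dwork and Roth [4, Chapter 10]. They follow the same route and quote (a) and (c). They treat private values, average utility and uniform $P$, and obtain error $O(\sqrt{m\log m/(\gamma n)})$ for large $n$. So the removal of $\ln n$ from the bound is already known in that case. Step (c) can also be shortened by using the standard bound $(\ln m)/\lambda$ on the expected loss; see [5, Theorem 3.1].

We prove two statements. Let $H=1+\frac12+\dots+\frac1m$.

> **Theorem 1.** For every $n$ there is a mechanism that is truthful with error $2\sqrt{dH/(cn)}$. It restricts reactions with probability at most $\sqrt{dH/(cn)}$.

> **Theorem 2.** For $n>n_0$, the original mechanism $\hat M$ is truthful with error $4\sqrt{dL/(cn)}$.

To compare the bounds, let $n>n_0$. Then (2) gives $n>A\ln2$, so $cn/(2d)=4n/A>4\ln2>e$. Hence

$$L>1+\ln m\ge H. \tag{3}$$

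Theorem 1 therefore gives every guarantee of the original theorem with less than a third of the error bound. Its mechanism also restricts reactions less than half as often as $\hat M$. Theorem 2 covers the one remaining assertion, that $\hat M$ itself is a witness.

**The simplification.** The main contribution is the proof of Theorem 1. It keeps step (d), which is Lemma 3 below. Steps (a) and (b) are replaced by a union bound. Step (c) becomes the remark that rounding down loses half a grid step on average. Step (e) disappears, because there is one parameter and no threshold on $n$. The proof uses no exponentials, likelihood ratios, entropy or tail estimates.

The proof of Theorem 2 is a compression of the known route. It obtains (a)–(c) from two substitutions into one elementary inequality. The two theorems are proved independently from Lemma 3, and no outside result is invoked.

**Credit for the ingredients.** The commitment lottery is from [1], where it is also remarked that other approximately truthful rules could replace the exponential mechanism. Epasto, Mahdian, Mirrokni and Zampetakis [5] observed that stability in total variation suffices for approximate truthfulness. They built a piecewise linear rule whose trade-off between stability and accuracy has the same order as ours, and analyzed it through subordinate matrix norms.

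Combining a random threshold with a random order to get a harmonic sum is the idea of Calinescu, Karloff and Rabani [6] for partitioning metric spaces. Randomly shifted rounding and random thresholds are also used in replicable learning [7, 8]. The count of records in a random order is classical. To our knowledge, these tools have not previously been used to prove the theorem of [1].

## 3. Proof of Theorem 1

**Lemma 3.** *Let $0<q\le1$. Suppose that for all neighbors $a,b$ and all $v:S\to[0,1]$,*

$$\mathbb E\,v(\sigma(b))-\mathbb E\,v(\sigma(a))\le qc, \tag{4}$$

*and that for all $t$,*

$$\mathbb E\,F(t,\sigma(t))\ge F^*(t)-q. \tag{5}$$

*Then $M[\sigma,q]$ is truthful with error $2q$.*

*Proof.* Let $t$ be the true profile, let $b$ be reports with $b_i\ne t_i$, and let $a=(t_i,b_{-i})$. Assume that $b_{-i}=t_{-i}$ or that reactions are private. In either case,

$$r_i(a,s)=r_i(t,s)\qquad\text{and}\qquad r_i(b,s)=r_i((b_i,t_{-i}),s).$$

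Put $v(s)=u_i(t,s,r_i(t,s))$. If agent $i$ reports $t_i$, she gets $v(s)$ in both branches by playing $r_i(a,s)$. If she reports $b_i$, she gets at most $v(s)$ in the free branch. In the commitment branch she gets $v(s)-\ell_i(t,b_i,s)$, and $s\sim P$ whatever she reports. By (4) and (1), the lie changes her expected utility by at most

$$(1-q)\,qc-qc<0.$$

This proves both incentive claims. The commitment branch loses at most $1$ in the objective, so by (5) the error is at most $q+(1-q)q\le2q$. ∎

Now set $q=\sqrt{dH/(cn)}$. If $q\ge1$, apply the lemma with $1$ in place of $q$ and a constant rule. So assume $q<1$.

**The rule.** Draw a uniform shift $\theta\in[0,2q)$ and, independently, a uniformly random order $s_1,\dots,s_m$ of $S$. Let $[x]$ denote $x$ rounded down to the grid $\theta+2q\mathbb Z$. Define

$$\sigma(b)=\text{the first alternative in the order that maximizes }[F(b,s)].$$

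**It is accurate.** We have $F(t,\sigma(t))\ge[F(t,\sigma(t))]=[F^*(t)]$. The rounding loss $F^*(t)-[F^*(t)]$ is uniform on $[0,2q)$, so its mean is $q$. This gives (5).

**A lie rarely changes it.** Run the rule on neighbors $a,b$ with the same shift and order. Consider the running maxima

$$G_k(a)=\max_{j\le k}F(a,s_j),\qquad k=1,\dots,m.$$

Their rounded values determine the winner: $\sigma(a)=s_k$ for the least $k$ with $[G_k(a)]=[G_m(a)]$. Also, $|G_k(a)-G_k(b)|\le d/n$. Hence $\sigma(a)=\sigma(b)$ unless some $G_k(a)$ lies within $d/n$ of the grid.

Given the order, each value $G_k(a)$ lies that close to the grid with probability at most $(2d/n)/(2q)=d/(nq)$.

The running maximum takes a new value at step $k$ only if $s_k$ is the unique best of $s_1,\dots,s_k$. By symmetry this has probability at most $1/k$. So the expected number of distinct values among the $G_k(a)$ is at most $H$.

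Take a union bound over these distinct values and average over the order:

$$\Pr[\sigma(a)\ne\sigma(b)]\le\frac{dH}{nq}=qc.$$

This gives (4), since $v$ takes values in $[0,1]$. Lemma 3 now proves Theorem 1. ∎

*Remark.* In the free branch, this rule always chooses an alternative within $2q$ of the reported optimum. The exponential mechanism has no such guarantee. On the other hand, the rounding rule is in general not $\epsilon$-differentially private. The theorem of [1] makes no privacy claim.

## 4. Proof of Theorem 2

We apply Lemma 3 with $q=\hat q=2\sqrt{dL/(cn)}$.

First, $\hat q$ is a probability. By (3), $L>0$. By (2), $A<n_0/\ln2<2n_0$, and so

$$2n\hat q^{\,2}=AL=A\ln\frac{cm}{2d}+A\ln n_0+A\ln\frac n{n_0}<n_0+n_0+2n_0\Big(\frac n{n_0}-1\Big)=2n.$$

Next, write the probability that $\hat\sigma(b)=s$ as

$$\mu_b(s)=e^{-h_b(s)},\qquad\text{where}\quad h_b(s)=\ln\sum_{s'\in S}e^{\lambda(F(b,s')-F(b,s))}.$$

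Since $1+x\le e^x$, for every real $y$ we have

$$\mu_b(s)\,\big(1+h_b(s)-y\big)\le e^{-y}. \tag{6}$$

**Take $y=h_a(s)$, where $a$ is a neighbor of $b$.** Replacing $b$ by $a$ changes each exponent in the sum by at most $2\lambda d/n=\epsilon$. Thus $y\le h_b(s)+\epsilon$, and (6) gives $\mu_b(s)-\mu_a(s)\le\epsilon\,\mu_b(s)$. Multiply by $v(s)$ and sum over $s$. The result is at most $\epsilon\le\hat qc$, which gives (4).

**Take $y=\ln m$ and $b=t$.** Summing (6) over $s$ gives $\mathbb E_{s\sim\mu_t}h_t(s)\le\ln m$. Keeping only the largest term in the sum that defines $h_t$ gives $h_t(s)\ge\lambda(F^*(t)-F(t,s))$. By (3),

$$F^*(t)-\mathbb E\,F(t,\hat\sigma(t))\le\frac{\ln m}{\lambda}\le\frac L\lambda=\hat q.$$

This gives (5). By Lemma 3, $\hat M$ is truthful with error $2\hat q=4\sqrt{dL/(cn)}$. ∎

## 5. Why the gap must be measured on the separating set

Suppose the maximum in the definition of $\gamma$ is taken over all of $S$, as printed in [1]. Then $\hat M$ need not be truthful.

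Let $S=\{x,y\}$ and $T_i=R_i=\{0,1\}$. For $0<\eta<1$, define

$$u_i(t,x,r)=\mathbf 1\{r=t_i\},\qquad u_i(t,y,r)=\eta\,\mathbf 1\{r=t_i\},$$

$$F(t,x)=\frac1n\sum_jt_j,\qquad F(t,y)=\frac12 .$$

The set $\tilde S=\{y\}$ is separating. Take $P(y)=1$. Then $d=\tilde p=1$, and the printed gap is $1$. So for any fixed $n>n_0$, the mechanism $\hat M$ does not depend on $\eta$.

An agent of type $0$ who reports $1$ raises the probability of $x$ in the free branch by some $\kappa>0$ that does not depend on $\eta$. Her net gain is

$$(1-\hat q)\,\kappa\,(1-\eta)-\hat q\,\eta,$$

which is positive for small $\eta$.

What fails here is inequality (1), which is the conclusion of Lemma 4 in [1]. Our proofs work for any $c>0$ that satisfies (1). They therefore also apply with the printed gap whenever the conclusion of that lemma holds, so the correction gives up nothing that the original argument establishes.

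## References

[1] K. Nissim, R. Smorodinsky and M. Tennenholtz. Approximately optimal mechanism design via differential privacy. ITCS 2012. arXiv:1004.2888. Numbering refers to the arXiv version.

[2] F. McSherry and K. Talwar. Mechanism design via differential privacy. FOCS 2007.

[3] M. M. Pai and A. Roth. Privacy and mechanism design. *ACM SIGecom Exchanges* 12(1), 2013. arXiv:1306.2083.

[4] C. Dwork and A. Roth. The algorithmic foundations of differential privacy. *Foundations and Trends in Theoretical Computer Science* 9(3–4), 2014.

[5] A. Epasto, M. Mahdian, V. Mirrokni and M. Zampetakis. Optimal approximation–smoothness tradeoffs for soft-max functions. NeurIPS 2020. arXiv:2010.11450.

[6] G. Calinescu, H. Karloff and Y. Rabani. Approximation algorithms for the 0-extension problem. SODA 2001.

[7] R. Impagliazzo, R. Lei, T. Pitassi and J. Sorrell. Reproducibility in learning. STOC 2022.

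[8] M. Bun, M. Gaboardi, M. Hopkins, R. Impagliazzo, R. Lei, T. Pitassi, S. Sivakumar and J. Sorrell. Stability is stable: connections between replicability, privacy, and adaptive generalization. STOC 2023. arXiv:2303.12921.
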